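\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bl}{\bar\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\title[The sharp deficit for the second eigenvalue on two-tori]
{The sharp deficit in the iso\-peri\-metric inequality for the second Laplace
eigenvalue on two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 35P15, 53C43}
\keywords{Laplace eigenvalues, two-tori, quantitative stability, bubbling, folding}

\begin{document}
\begin{abstract}
Pigazzini proved that the second area-normalized Laplace eigenvalue of a
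two-torus is less than $C_*=8\pi^2/\sqrt3+8\pi$. We determine by how much.
Among metrics whose first normalized eigenvalue is at least $t$, the supremum
of the second is
\[
 C_*-Ke^{-\kappa/t}\bigl(1+O(t)\bigr),\qquad
 \kappa=\frac{2(\pi+\sqrt3)^2}{\sqrt3},\quad
 K=\frac{64\sqrt2\,\pi^3}{3^{3/4}\sqrt e\,\Gamma(1/3)^3},
\]
and the relative error has exact order $t$. We also describe all almost
maximal metrics. A metric with deficit $\delta$ lies within $O(\sqrt\delta)$,
in a conformally invariant norm, of a nearly equilateral flat torus carrying
one round bubble of scale $O(\delta)$. The exponent $1/2$ is optimal, and we
find the best constant in the bound for the scale.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a smooth metric $g$ on a closed connected surface, let
$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the Laplace
eigenvalues, repeated according to multiplicity, and put
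\[
 \bl_k(g)=\lambda_k(g)\Area(g).
\]

On the sphere the supremum of $\bl_k$ is $8\pi k$. This is due to
Hersch~\cite{H} for $k=1$, to Nadirashvili~\cite{N2} and Petrides~\cite{Pe} for
$k=2$, and to Karpukhin, Nadirashvili, Penskoi and Polterovich~\cite{KNPP} in
general. Karpukhin~\cite{Kar} solved the same problem on the projective plane.
For the torus, set
\[
 E=\frac{8\pi^2}{\sqrt3},\qquad C_*=E+8\pi,\qquad \delta(g)=C_*-\bl_2(g).
\]
Nadirashvili~\cite{N1} showed that $\bl_1\le E$, with equality for the flat
equilateral metric. Kao, Lai and Osting~\cite{KLO} conjectured that
$\sup\bl_k=E+8\pi(k-1)$, the value obtained by attaching spheres as
in~\cite{CES}.

Following work of Kang~\cite{K1}, Pigazzini~\cite{P} settled the case $k=2$.
His theorem says that $\delta(g)>0$ for every $g$, that $\inf\delta=0$, and that
the conformal class tends to the equilateral one as $\delta\to0$.
Kang~\cite{K2} then obtained bounds in each conformal class; they imply that
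the modulus is within $O(\delta)$ of the equilateral one. In the equilateral
class itself, these results give no quantitative lower bound for the deficit.
They also do not identify the limit of an arbitrary maximizing sequence.

We answer both questions with optimal rates. Define
\[
 \Lambda_2(t)=\sup\{\bl_2(g):\ g\text{ a smooth metric on }T^2,\ \bl_1(g)\ge t\},
\]
where all conformal classes are allowed, and
\[
 \kappa=\frac{C_*^2}{4E}=\frac{2(\pi+\sqrt3)^2}{\sqrt3}\approx27.43,\qquad
 K=\frac{64\sqrt2\,\pi^3}{3^{3/4}\sqrt e\,\Gamma(1/3)^3}\approx38.84,\qquad
 \sigma=8\pi\sqrt{2E}.
\]

\begin{theorem}\label{thm:main}
There is $\delta_0>0$ such that every smooth metric $g$ on the torus satisfies
\begin{equation}\label{eq:main}
 \bl_2(g)\le\frac{8\pi^2}{\sqrt3}+8\pi
   -\min\bigl\{\delta_0,\ Ke^{-\kappa/\bl_1(g)}\bigr\}.
\end{equation}
This fails for every $\delta_0>0$ if $K$ is increased or $\kappa$ is decreased.
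More precisely, there are $c_1,c_2>0$ such that, for all small $t>0$,
\begin{equation}\label{eq:asymp}
 Ke^{-\kappa/t}(1+c_1t)\le C_*-\Lambda_2(t)\le Ke^{-\kappa/t}(1+c_2t).
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. It rests on a
description of the metrics with small deficit. Given $g$, let $dx$ be the area
element of the conformal flat metric of area one, and let $\tau=a+ib$ be its
modulus, with $0\le a\le1/2$, $b>0$ and $|\tau|\ge1$. The equilateral modulus is
$\tau_0=e^{i\pi/3}$. A round bubble of scale $r$ at $p$ has density
\[
 b_{p,r}(x)=\frac{8r^2}{(r^2+\dist(x,p)^2)^2},
\]
where the distance is the flat one.

\begin{theorem}[Sharp stability]\label{thm:stab}
There is $C>0$ with the following property. If $\delta=\delta(g)$ is
sufficiently small, then $|\tau-\tau_0|\le C\sqrt\delta$, and there are
$p\in T^2$ and
\begin{equation}\label{eq:scale}
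 0<r\le(1+C\delta^{1/16})\,\frac{\delta}{\sigma}
\end{equation}
such that $V=E+b_{p,r}$ satisfies, for every Lipschitz function $\varphi$,
\begin{equation}\label{eq:stab}
 \left|\lambda_2(g)\int\varphi\,dA_g-\int\varphi V\,dx\right|
 \le C\sqrt\delta\left(\int\bigl(|\nabla\varphi|^2+V\varphi^2\bigr)dx\right)^{1/2}.
\end{equation}
Neither the constant $\sigma$ in~\eqref{eq:scale} nor the exponent of $\delta$
in~\eqref{eq:stab} can be increased.
\end{theorem}

In particular, $\lambda_2(g)\,dA_g$ is within $O(\sqrt\delta)$ of the sum of
$E\,dx$ and an atom of mass $8\pi$ at $p$, in the dual Lipschitz norm. The test
functions $\psi((x-p)/r)$, with $\psi\in C_c^\infty(\R^2)$, show that the
blow-up at $p$ converges to a round sphere at the same rate. Thus every
maximizing sequence develops exactly one round bubble on the flat equilateral
torus.

The closest earlier stability results are those of Karpukhin, Nahon,
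Polterovich and Stern~\cite{KNPS}. They cover the first eigenvalue on the
sphere, the projective plane, the torus and the Klein bottle, and the second
eigenvalue on the sphere. The passage from a test map to an estimate for the
area measure, in Lemma~\ref{lem:CS} and Section~\ref{sec:stab}, is their idea.
On the sphere, Wang and Zeng~\cite{WZ} give inner and outer bounds for the
joint range of $(\bl_1,\bl_2)$. We do not prove the Kao--Lai--Osting conjecture
for $k\ge3$. The threshold $\delta_0$ comes from a compactness argument and is
not explicit.

\medskip\noindent\emph{The role of the crease.}
The test map of~\cite{P} is a conformal embedding into $S^5$, folded across a
cap. For an almost maximal metric the cap has small stereographic radius
$\eps$, and the energy of the folded map falls short of $C_*$ by about
$16\pi\eps^2$. This is only half of the true deficit. The folded map is not
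harmonic along its crease, and relaxing the crease gains another
$16\pi\eps^2$. The total $32\pi\eps^2\sim\sigma r$ is an attraction between a
bubble and an oppositely oriented background, of the kind used by Brezis and
Coron~\cite{BC} for harmonic maps. An explicit family of metrics shows that
nothing more can be gained.

\section{Organization and notation}

Sections~\ref{sec:fold} and~\ref{sec:energy} locate the folded map and estimate
its energy. Section~\ref{sec:stab} proves the estimates of
Theorem~\ref{thm:stab}, and Section~\ref{sec:first} converts them into a bound
for $\bl_1$. The extremal family is constructed in Section~\ref{sec:family}.
All optimality statements are proved in Section~\ref{sec:main}.

We work on the flat torus
$T=\mathbb C/b^{-1/2}(\mathbb Z+\tau\mathbb Z)$ of area one. Gradients, and
integrals with no displayed measure, refer to this metric. The letters $c,C$
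denote positive absolute constants that may change from line to line.
\begin{center}
\begin{tabularx}{\linewidth}{@{}lX@{}}
\toprule
Symbol & Meaning\\\midrule
$\mu$ & The measure $\lambda_2(g)\,dA_g$, of mass $C_*-\delta$.\\
$Q$ & The form $Q(u,w)=\int\nabla u\cdot\nabla w-\int u\cdot w\,d\mu$, with $Q(u)=Q(u,u)$.\\
$\nu_j(V)$ & The eigenvalues of $-\Delta u=\nu Vu$, starting from $\nu_0=0$. The metric $V|dx|^2$ has $\bl_j=\nu_j(V)\int V$.\\
$F_\tau,\ X,\ G$ & The standard embedding, its conformal image, and the folded map.\\
$\eps,\ \theta,\ r$ & The radius of the cap, its normalized offset, and the bubble scale.\\
$\mathbb D$ & The disc $|x|\le1/3$ in flat coordinates centred at the bubble.\\
\bottomrule
\end{tabularx}
\end{center}

\section{The folded test map}\label{sec:fold}

We first state the results that we take from~\cite{P}. The standard conformal
embedding $F_\tau:T\to S^5\subset\mathbb C^3$ of~\cite[Section~4]{P} has as
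coordinates three nontrivial characters of $T$, distinct up to conjugation,
multiplied by $\sqrt{q_1},\sqrt{q_2},\sqrt{q_3}$. The weights $q_j$ are smooth
in $\tau$ and equal $1/3$ at $\tau_0$. For $\zeta\in\R^6$,
\begin{equation}\label{eq:F}
 |\nabla F_\tau|^2=\frac{8\pi^2b}{\sqrt3\,b+|\tau-\tau_0|^2},\qquad
 \int F_\tau=0,\qquad
 \int(\zeta\cdot F_\tau)^2\le\frac{\max q_j}2|\zeta|^2.
\end{equation}
A conformal transformation $M$ of $S^5$, of either orientation, has a centre
$\zeta$ in the open unit ball, for which
\[
 |\nabla(M\circ F_\tau)|^2=e_\zeta:=
 \left(\frac{1-|\zeta|^2}{1+|\zeta|^2+2\zeta\cdot F_\tau}\right)^2|\nabla F_\tau|^2 .
\]
For a cap $B\subset S^5$, let $\iota_B$ be the conformal reflection in
$\partial B$. Let $f_B$ equal $\iota_B$ on $B$ and the identity elsewhere.

\begin{itemize}
\item[(P1)] If $\delta(g_j)\to0$, the moduli of $g_j$ tend to $\tau_0$
\cite[Theorem~1.1]{P}.
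\item[(P2)] If $b\le44/25$, then $\int(e_\zeta-(E-8\pi))_+\le8\pi$, with
equality only for $\tau=\tau_0$ and $\zeta=0$ \cite[Theorem~1.2]{P}. In
particular $\int e_\zeta\le E$, with equality only in that case.
\item[(P3)] For every $g$ there is a map $G=M\circ F_\tau$ or
$G=f_B\circ M\circ F_\tau$ whose coordinates are orthogonal in $L^2(g)$ to the
constants and to a chosen first eigenfunction \cite[Lemma~3.1]{P}. This
construction originates in~\cite{N2,GNP}; see also~\cite{EG,K1}.
\end{itemize}
We fix such a map $G$.

\begin{lemma}\label{lem:CS}
One has $Q(G)=\int|\nabla G|^2-C_*+\delta\ge0$, and
\[
 Q(G,w)^2\le Q(G)\int|\nabla w|^2\qquad\bigl(w\in H^1(T,\R^6)\bigr).
\]
\end{lemma}

\begin{proof}
The formula for $Q(G)$ follows from $|G|=1$. In an orthonormal eigenbasis of
$g$ we have $Q(G,w)=\sum_{j\ge2}(\lambda_j-\lambda_2)\,G_j\cdot w_j$. Apply the
Cauchy--Schwarz inequality and use $0\le\lambda_j-\lambda_2\le\lambda_j$.
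\end{proof}

\begin{lemma}[Localization]\label{lem:loc}
For small $\delta$ one can write $G=f_B\circ X$ with $X=M\circ F_\tau$, in such
a way that the centre $\zeta$ of $M$ and the radius of $B$ tend to zero as
$\delta\to0$.
\end{lemma}

\begin{proof}
Take a sequence of metrics with $\delta\to0$. Then $\tau\to\tau_0$ by (P1), and
$\liminf\int|\nabla G|^2\ge C_*$ by Lemma~\ref{lem:CS}. Since
$\int e_\zeta\le E$, the map $G$ is eventually folded. Let $\zeta,\zeta'$ be
the centres of $M$ and $\iota_BM$, so that
$|\nabla G|^2\le\max(e_\zeta,e_{\zeta'})$. Pass to a subsequence along which
both centres converge.

Suppose that both limits are interior. In the limit, (P2) gives
$\int\max(e_\zeta,e_{\zeta'})\le(E-8\pi)+16\pi=C_*$. The inequality is strict
unless both limits vanish, and in that case the integral equals $E$. This is a
contradiction.

Because $f_B\circ\iota_B=f_B$, we may exchange $M$ and $\iota_BM$ and assume
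$|\zeta'|\to1$. Then $e_{\zeta'}\to0$ almost everywhere, and (P2) yields
\[
 \int e_{\zeta'}\le8\pi+\int\min(e_{\zeta'},E-8\pi)=8\pi+o(1).
\]
Hence $\liminf\int e_\zeta\ge E>8\pi$. The same estimate shows that $\zeta$ has
an interior limit, and the equality case of (P2) shows that this limit is zero.

Thus $M$ stays in a compact set of conformal transformations while $\iota_BM$
leaves every compact set. So the diameter of $\partial B$ tends to zero. The
map $G$ has zero $g$-mean, so its image does not lie in an open hemisphere.
Therefore the small cap is $B$, and not its complement.
\end{proof}

\section{The energy of the folded map}\label{sec:energy}

From now on $\delta$ is small. Rotate the target so that $B$ is centred at
$\mathbf n=(0,1)\in\R^5\times\R$, and use the stereographic chart
\[
 N\longmapsto\frac{(2N,\,1-|N|^2)}{1+|N|^2},\qquad N\in\R^5 .
\]
In this chart $B=\{|N|<\eps\}$ and $\iota_B(N)=\eps^2N/|N|^2$. Let $Z$ be the
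expression of $X$ in the chart. On the set $\Omega=\{|Z|<\eps\}$,
\begin{equation}\label{eq:dens}
 |\nabla X|^2=\frac{4|\nabla Z|^2}{(1+|Z|^2)^2},\qquad
 |\nabla G|^2=\frac{4\eps^4|\nabla Z|^2}{(\eps^4+|Z|^2)^2},
\end{equation}
and $G=X$ elsewhere. The set $\Omega$ is nonempty, since
$\int|\nabla X|^2\le E$. Let $p$ minimize $|Z|$, and put
\[
 d=|Z(p)|<\eps,\qquad \theta=d/\eps^2 .
\]
The maps $X$ belong to a compact family of smooth conformal embeddings. Hence
$\Omega$ lies in a disc of radius $C\eps$ about $p$, and the derivatives of $Z$
are uniformly bounded near $p$. In flat coordinates centred at $p$,
\begin{equation}\label{eq:Taylor}
 Z(x)=Z(p)+\gamma Px+O(|x|^2),\qquad 8\gamma^2=(1+d^2)^2|\nabla X(p)|^2,
\end{equation}
where $P:\R^2\to\R^5$ is a linear isometry with image orthogonal to $Z(p)$.

\subsection{The loss due to folding}

\begin{lemma}\label{lem:energy}
One has
\[
 \delta\ge Q(G)+16\pi\eps^2-C\eps^3
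   +c\bigl(|\tau-\tau_0|^2+|\zeta|^2+\theta^2\bigr).
\]
In particular, $Q(G)\le\delta$ and
$\eps+\theta+|\zeta|+|\tau-\tau_0|\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Expansion in $\zeta$ gives
\[
 e_\zeta=\bigl(1-4\zeta\cdot F_\tau-4|\zeta|^2+12(\zeta\cdot F_\tau)^2
   +O(|\zeta|^3)\bigr)|\nabla F_\tau|^2 .
\]
Since the weights are close to $1/3$, \eqref{eq:F} implies
\begin{equation}\label{eq:base}
 \int|\nabla X|^2\le E-c\bigl(|\tau-\tau_0|^2+|\zeta|^2\bigr).
\end{equation}

Write the surface $Z$ as a graph $(y,k(y))$ over the image of $P$, with
$|k(0)|=d$ and $Dk(0)=0$. Then $\Omega$ lies over the disc $|y|<\eps$. On this
disc the area element is between $1$ and $1+C|y|^2$, and
\[
 d^2+(1-Cd)|y|^2\le|Z|^2\le d^2+|y|^2+C\eps^3 .
\]
By conformality, $|\nabla Z|^2dx$ is twice the area element of the graph. So
\eqref{eq:dens} gives
\begin{equation}\label{eq:removed}
 \int_\Omega|\nabla X|^2\ge8\pi(\eps^2-d^2)-C\eps^3
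\end{equation}
and
\begin{equation}\label{eq:bubble}
 \int_\Omega|\nabla G|^2
 \le\int_{|y|<\eps}\frac{8\eps^4(1+C|y|^2)\,dy}{(\eps^4+d^2+(1-Cd)|y|^2)^2}
 \le\frac{8\pi}{(1+\theta^2)(1-Cd+\eps^2)}+C\eps^3 .
\end{equation}
Here the term $C|y|^2$ contributes $O(\eps^4|\log\eps|)$, and the rest is
integrated explicitly.

As $\int|\nabla G|^2\ge C_*-\delta$, \eqref{eq:base} and~\eqref{eq:bubble}
force $\theta\le1$. Then $d=\theta\eps^2\le\eps^2$, and the right side
of~\eqref{eq:bubble} is at most
\[
 8\pi\bigl(1-\tfrac12\theta^2-\eps^2+C\theta\eps^2\bigr)+C\eps^3
 \le8\pi-2\pi\theta^2-8\pi\eps^2+C\eps^3 .
\]
Add~\eqref{eq:base}, subtract~\eqref{eq:removed}, and use the formula for
$Q(G)$ in Lemma~\ref{lem:CS}.
\end{proof}

\subsection{The loss due to the crease}

\begin{lemma}\label{lem:crease}
One has $Q(G)\ge16\pi\eps^2(1-C\eps^{1/8})$.
\end{lemma}

\begin{proof}
If $w\cdot G=0$ pointwise, the measure $\mu$ does not appear in $Q(G,w)$.
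Lemma~\ref{lem:CS} then gives
\begin{equation}\label{eq:dual}
 Q(G)\ge2\int\nabla G\cdot\nabla w-\int|\nabla w|^2 .
\end{equation}
Both integrals are scale invariant. We compute them in the variable
$y=\gamma x/\eps$, on the annulus $A=\{R^{-1}\le|y|\le R\}$ with
$R=\eps^{-1/8}$.

Let $Y(y)=y$ for $|y|\ge1$ and $Y(y)=y/|y|^2$ for $|y|\le1$. From
\eqref{eq:Taylor} and $d\le\eps^2$,
\[
 Z/\eps=Py+O\bigl(\eps(1+|y|^2)\bigr),\qquad \nabla(Z/\eps)=P+O(\eps|y|).
\]
Thus $\partial\Omega$ lies in the ring $\bigl||y|-1\bigr|\le C\eps$. Regard
$\R^5$ as $\mathbf n^\perp$. The difference $\nabla G-2\eps P\nabla Y$ is
$O(\eps)$ on that ring and $O(\eps^2R^3)$ on the rest of $A$. Consequently, on
$A$,
\begin{equation}\label{eq:blow}
 \|\nabla G-2\eps P\nabla Y\|_{L^2}\le C\eps^{3/2},\qquad
 |G-\mathbf n|\le C\eps R,\qquad |\nabla G|\le C\eps R^2,
\end{equation}
and $\|\nabla G\|_{L^2(A)}\le C\eps R$.

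Define a vector field supported in $A$ by
\[
 \omega(y)=-\bigl(\min(|y|,|y|^{-1})-R^{-1}\bigr)_+\frac y{|y|}.
\]
In $A$, the map $Y$ is harmonic off the unit circle, across which its radial
derivative jumps by $2y$. Therefore
\[
 \int\nabla Y\cdot\nabla\omega=4\pi(1-R^{-1}),\qquad
 \int|\nabla\omega|^2\le4\pi .
\]
The second bound is the energy of the untruncated field, which corresponds to
$R=\infty$.

Put $\tilde w=2\eps P\omega$ and $w=\tilde w-(\tilde w\cdot G)G$. Since
$\tilde w\cdot G=\tilde w\cdot(G-\mathbf n)$, \eqref{eq:blow} gives
$\|\nabla(w-\tilde w)\|_{L^2}\le C\eps^2R^3$. Substitution in~\eqref{eq:dual}
yields
\[
 Q(G)\ge4\eps^2\bigl(8\pi(1-R^{-1})-4\pi\bigr)-C\eps^{5/2}.\qedhere
\]
\end{proof}

\section{Proof of the stability estimate}\label{sec:stab}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:stab}]
The bound for $\tau$ is part of Lemma~\ref{lem:energy}. That lemma also gives
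$|\nabla X|^2=E+O(\sqrt\delta)$ uniformly, so
$\gamma=\sqrt{E/8}+O(\sqrt\delta)$. Set $r=\eps^2/\gamma$. By
Lemmas~\ref{lem:energy} and~\ref{lem:crease},
\[
 \delta\ge32\pi\gamma r\,(1-C\eps^{1/8}).
\]
Since $32\pi\sqrt{E/8}=\sigma$, this proves~\eqref{eq:scale}.

We next compare $|\nabla G|^2$ with $V=E+b_{p,r}$. On $\Omega$,
\eqref{eq:Taylor} gives
\[
 \eps^4+|Z|^2=\gamma^2(r^2+|x|^2)\bigl(1+O(\eps+\theta^2)\bigr),\qquad
 |\nabla Z|^2=2\gamma^2\bigl(1+O(\eps)\bigr).
\]
Hence $|\nabla G|^2$ equals $b_{p,r}(1+O(\sqrt\delta))$ on $\Omega$ and
$E+O(\sqrt\delta)$ elsewhere. The set $\Omega$ lies between the discs of radii
$c\eps$ and $C\eps$ about $p$, so
$\int_\Omega E+\int_{T\setminus\Omega}b_{p,r}\le C\eps^2$. It follows that
\begin{equation}\label{eq:close}
 |\nabla G|^2\le CV,\qquad \int\frac{(|\nabla G|^2-V)^2}{V}\le C\delta .
\end{equation}
Finally, apply Lemma~\ref{lem:CS} with $w=\varphi G$. Since $|G|=1$ and
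$Q(G)\le\delta$,
\[
 \left|\int\varphi|\nabla G|^2-\int\varphi\,d\mu\right|^2
 \le\delta\int\bigl(|\nabla\varphi|^2+\varphi^2|\nabla G|^2\bigr).
\]
Together with~\eqref{eq:close} and the Cauchy--Schwarz inequality, this
proves~\eqref{eq:stab}.
\end{proof}

\section{The first eigenvalue}\label{sec:first}

\subsection{The potential of a bubble}

Let $\mathsf g$ be the Green function of $-\Delta$ on $T$, with pole at $0$ and
mean zero. Its classical expression by theta functions~\cite{W} gives
\[
 \mathsf g(x)=-\frac1{2\pi}\log(\varrho_\tau|x|)+O(|x|^2),\qquad
 \varrho_\tau=2\pi\sqrt b\,|\eta(\tau)|^2,
\]
where $\eta$ is Dedekind's function. The Chowla--Selberg value
$|\eta(\tau_0)|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$ shows that
\begin{equation}\label{eq:K}
 K=\frac{\sigma}{\sqrt e\,\varrho_{\tau_0}}.
\end{equation}

Let $\tau$ be near $\tau_0$. Let $h$ be a continuous function with $h=|x|^2$ on
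$\mathbb D$ and $1/9\le h\le1$ elsewhere, for example $h=\dist(\cdot,0)^2$. Put
\[
 b_r=\frac{8r^2}{(r^2+h)^2},\quad m_r=\int b_r=8\pi+O(r^2),\quad
 \beta_r=\frac{b_r}{m_r},\quad \varphi_r=\mathsf g*\beta_r .
\]
Then $-\Delta\varphi_r=\beta_r-1$ and $\int\varphi_r=0$. Write
$D_r=\int|\nabla\varphi_r|^2=\int\varphi_r\beta_r$, and note that
\begin{equation}\label{eq:mass}
 M_r:=\frac{Em_r}{E+m_r}=\frac{2\pi C_*}{\kappa}+O(r^2).
\end{equation}

\begin{lemma}\label{lem:pot}
For small $r$ one has $\int\varphi_r^2\ge c$ and
\begin{equation}\label{eq:pot}
 \varphi_r=-\frac1{4\pi}\log\bigl(\varrho_\tau^2(r^2+h)\bigr)+O(h+r),\qquad
 2\pi D_r=\log\frac1{\sqrt e\,\varrho_\tau r}+O(r).
\end{equation}
Moreover, $\int\varphi_s\beta_r\ge D_s-Cs$ whenever $0<r\le s$ and $s$ is small.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function supported in $\mathbb D$ and equal to one near
$0$. The function $\psi=\mathsf g-\frac{\chi}{4\pi}\log(1+r^2/|x|^2)$ satisfies
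$-\Delta\psi=b_r/(8\pi)-1+O(r^2)$ and $\int\psi=O(r^2|\log r|)$. Since
$|\mathsf g|*\beta_r\le C|\log r|$, we obtain
$\varphi_r=\psi+O(r^2|\log r|)$. This proves the first formula. It also shows
that $\varphi_r\to\mathsf g$ in $L^2$, whence $\int\varphi_r^2\ge c$.

For $r\le s$, the first formula gives
\[
 \int\varphi_s\beta_r=-\frac1{4\pi}\int_{\R^2}
 \frac{\log\bigl(\varrho_\tau^2(s^2+r^2|y|^2)\bigr)}{\pi(1+|y|^2)^2}\,dy+O(s).
\]
The integral on the right increases with $r$, and equals
$\log(\varrho_\tau^2s^2)+1$ at $r=s$. The remaining assertions follow.
\end{proof}

\subsection{Almost maximal metrics}

\begin{proposition}\label{prop:first}
If $\delta=\delta(g)$ is small, then
\[
 \frac{\kappa}{\bl_1(g)}\ge\log\frac K\delta+\frac{c}{\log(1/\delta)} .
\]
\end{proposition}

\begin{proof}
Take $p=0$ and $r$ from Theorem~\ref{thm:stab}, and $h=\dist(\cdot,0)^2$. Let
$s\ge r$ be the right side of~\eqref{eq:scale}, and let $\bar\varphi$ be the
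$\mu$-mean of $\varphi_s$. The Rayleigh principle gives
\[
 \frac{C_*}{\bl_1(g)}D_s\ge\frac{\lambda_2(g)}{\lambda_1(g)}D_s
 \ge\int(\varphi_s-\bar\varphi)^2d\mu .
\]
Both $\|\varphi_s\|_\infty$ and $D_s$ are $O(|\log\delta|)$.
Apply~\eqref{eq:stab} to $(\varphi_s-\bar\varphi)^2$. Up to an error
$O(\sqrt\delta\log^2\delta)$, the last integral equals
\[
 E\int\varphi_s^2+E\bar\varphi^2+m_r\int(\varphi_s-\bar\varphi)^2\beta_r
 \ge E\int\varphi_s^2+M_r\Bigl(\int\varphi_s\beta_r\Bigr)^2 .
\]
Here we used Jensen's inequality and then minimized over $\bar\varphi$.
Lemma~\ref{lem:pot} and~\eqref{eq:mass} now give
$\kappa/\bl_1(g)\ge2\pi D_s+c/D_s$. By \eqref{eq:K}, \eqref{eq:pot} and
$|\tau-\tau_0|\le C\sqrt\delta$, we have
$2\pi D_s=\log(K/\delta)+O(\delta^{1/16})$. This error is absorbed by $c/D_s$.
\end{proof}

\section{The extremal family}\label{sec:family}

In this section $\tau=\tau_0$, the function $h$ is fixed and smooth, and
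$\ell=\log(1/r)$. We identify $S^2$ with $\R^2\cup\{\infty\}$ and give it the
measure $8(1+|y|^2)^{-2}dy$, of mass $8\pi$. Its eigenvalues are
$0,1,1,1,3,\dots$.

\subsection{Two estimates for a glued bubble}

For $u\in H^1(T)$, define $\tilde u$ on $S^2$ by $\tilde u(y)=u(ry)$ for
$|y|\le1/(3r)$, and extend it by inversion in the boundary circle. Then
\begin{equation}\label{eq:ext}
 \int_{S^2}|\nabla\tilde u|^2\le2\int|\nabla u|^2,\qquad
 \int_{S^2}\tilde u^2\le2\int b_ru^2 .
\end{equation}

\begin{lemma}\label{lem:nu1}
One has $1/\nu_1(E+b_r)=M_rD_r+O(1/\ell)$.
\end{lemma}

\begin{proof}
The number $1/\nu_1$ is the supremum, over $u$ with $\int|\nabla u|^2=1$, of
\[
 \min_{z\in\R}\int(u-z)^2(E+b_r)
 =M_r\Bigl(\int\nabla u\cdot\nabla\varphi_r\Bigr)^2+[u]^2 ,
\]
where the seminorm is defined by
$[u]^2=\min_z\int E(u-z)^2+\min_z\int b_r(u-z)^2$.

We have $[u]\le C\|\nabla u\|_{L^2}$. Indeed, \eqref{eq:ext} and the Poincar\'e
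inequality on $S^2$ give $z$ with
$\int_{\mathbb D}b_r(u-z)^2\le C\int|\nabla u|^2$. The Poincar\'e inequality on
$T$ extends this bound to the whole torus, since $b_r\ge cr^2$ on $\mathbb D$
and $b_r\le Cr^2$ elsewhere. Also $[\varphi_r]\le C$, by~\eqref{eq:pot}.

Write $u=\alpha\varphi_r/\sqrt{D_r}+u'$ with $\nabla u'$ orthogonal to
$\nabla\varphi_r$. The displayed quantity is at most
$\alpha^2M_rD_r+C/D_r+C(1-\alpha^2)$, hence at most $M_rD_r+C/D_r$ for small
$r$. It is at least $M_rD_r$ when $\alpha=1$.
\end{proof}

The next lemma is a form of the spectral convergence used in~\cite{CES}.

\begin{lemma}\label{lem:limit}
Let $W$ be a smooth positive function on $T$. Then
$\liminf_{r\to0}\nu_j(W+b_r)$ is at least the $j$-th eigenvalue of the disjoint
union of $(T,W|dx|^2)$ and $S^2$.
\end{lemma}

\begin{proof}
Let $u_r$ be normalized eigenfunctions with bounded eigenvalues.
By~\eqref{eq:ext}, a subsequence of $(u_r,\tilde u_r)$ converges to a pair
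$(u,v)$, weakly in $H^1$ and strongly in $L^2$. Hence
$\int(W+b_r)u_r^2\to\int Wu^2+\int_{S^2}v^2$, and likewise for inner products.
For fixed $R$ and small $r$, the regions $|x|>1/R$ and $|x|<Rr$ are disjoint.
Lower semicontinuity on each, followed by $R\to\infty$, gives
\[
 \int|\nabla u|^2+\int_{S^2}|\nabla v|^2\le\liminf\int|\nabla u_r|^2 .
\]
The same holds for linear combinations of the first $j+1$ eigenfunctions, and
the min--max principle concludes the proof.
\end{proof}

\subsection{The corrected density}

Let $\Xi$ be the set of the six shortest nonzero frequencies of $T$, so that
$|\xi|^2=E$ for $\xi\in\Xi$. Let $\mathcal E$ be the corresponding real
eigenspace. The next eigenvalue of $T$ is $3E$. Fix a smooth map
$\hat x:T\to\R^2$ equal to $x$ on $\mathbb D$, and put
\[
 S_0=\frac{h-r^2}{h+r^2},\qquad S'=\frac{2r\hat x}{h+r^2}.
\]
On $\mathbb D$ these are the coordinate functions of the bubble, and they solve
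$-\Delta S=b_rS$. Define
\[
 w_0=\sum_{\xi\in\Xi-\Xi}\Bigl(E-\frac{|\xi|^2}2\Bigr)e^{i\xi\cdot x},\qquad
 w_1=\frac{3}{16\pi}(3-5S_0^2),
\]
where each element of the difference set is counted once. Since
$\xi\cdot\xi'=E-|\xi-\xi'|^2/2$ for $\xi,\xi'\in\Xi$,
\begin{equation}\label{eq:w0}
 \int w_0=E,\qquad \int w_0\phi^2=|\nabla\phi(0)|^2\quad(\phi\in\mathcal E).
\end{equation}
A coordinate function on $S^2$ is uniformly distributed in $[-1,1]$. So for
bounded $z\in\R$ and $\mathbf a\in\R^2$,
\begin{equation}\label{eq:w1}
 \int w_1b_r=2+O(r^2),\qquad
 \int w_1b_r\,(zS_0+\mathbf a\cdot S')^2=|\mathbf a|^2+O(r^2).
\end{equation}
The density we use is
\[
 V_r=E+b_r-r(\alpha_0w_0+\alpha_1w_1b_r),\qquad
 \alpha_0=4\pi\sqrt{2/E},\quad \alpha_1=4\pi\sqrt{E/2}.
\]
It is smooth and satisfies $V_r=(E+b_r)(1+O(r))$. The constants are chosen so
that $\alpha_0\alpha_1=16\pi^2$ and $\alpha_0E+2\alpha_1=\sigma$. In
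particular,
\begin{equation}\label{eq:total}
 \int V_r=C_*-\sigma r+O(r^2).
\end{equation}

\begin{proposition}\label{prop:family}
For small $r$, the metric $g_r=V_r|dx|^2$ satisfies
\[
 \frac{\kappa}{\bl_1(g_r)}=\log\frac{K}{\sigma r}+O(1/\ell),\qquad
 \delta(g_r)\le\sigma r+Cr^2\ell^2 .
\]
\end{proposition}

\begin{proof}
Since $\nu_1(V_r)=\nu_1(E+b_r)(1+O(r))$, the first formula follows from
Lemma~\ref{lem:nu1} and \eqref{eq:K}--\eqref{eq:pot}. By~\eqref{eq:total}, it
remains to prove that $\nu_2(V_r)\ge1-Cr^2\ell^2$.

Let $\mathcal A=-V_r^{-1}\Delta-1$. It is self-adjoint on $L^2(V_r\,dx)$, whose
norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
Its eigenvalues are $\nu_j(V_r)-1$. Put $H=-\Delta-E-b_r$, so that
$\mathcal A-V_r^{-1}H$ is multiplication by a function of size $O(r)$.

\emph{Eight approximate eigenfunctions.}
For $\phi\in\mathcal E$ and $\mathbf a\in\R^2$, set
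\[
 S=\phi(0)S_0+\mathbf a\cdot S',\qquad v=S-\phi(0),\qquad U=\phi+v .
\]
Then $\|U\|^2$ is comparable to $\int\phi^2+|\mathbf a|^2$, so these functions
form a space $\mathcal U$ of dimension eight. Assume $\|U\|=1$, and write
$\phi_*=\phi-\phi(0)$. We have
\[
 H\phi=-b_r\phi,\qquad Hv=\phi(0)b_r-Ev+O(r)\mathbf 1_{T\setminus\mathbb D}.
\]
Moreover $|v|\le Cr(r^2+h)^{-1/2}$, so that $\int v^2$ and $\int b_r\phi_*^2$
are $O(r^2\ell)$. It follows that
\begin{equation}\label{eq:res}
 \|V_r^{-1}HU\|+\|\mathcal AU\|\le Cr\sqrt\ell .
\end{equation}
Expanding $\int UHU=\int\phi H\phi+2\int vH\phi+\int vHv$, we find
\[
 \int UHU=-\phi(0)\int b_rS-2\int b_r\phi_*S+O(r^2\ell).
\]
The first integral on the right is $O(r^2)$, because coordinate functions have
mean zero on $S^2$. In the second, $\phi_*$ may be replaced on $\mathbb D$ by
$\nabla\phi(0)\cdot x$, with error $O(r^2\ell)$. By parity only the term in
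$\mathbf a$ remains, and
\[
 \int_{\R^2}\frac{16r^3(\mathbf a\cdot x)(\nabla\phi(0)\cdot x)}{(r^2+|x|^2)^3}\,dx
 =4\pi r\,\mathbf a\cdot\nabla\phi(0).
\]
Thus $\int UHU=-8\pi r\,\mathbf a\cdot\nabla\phi(0)+O(r^2\ell)$. Next,
$\int|U-\phi|$ and $\int b_r|U-S|$ are $O(r)$. Hence \eqref{eq:w0}
and~\eqref{eq:w1} give
\begin{equation}\label{eq:square}
 \langle\mathcal AU,U\rangle
 =r\bigl|\sqrt{\alpha_0}\,\nabla\phi(0)-\sqrt{\alpha_1}\,\mathbf a\bigr|^2+O(r^2\ell)
 \ge-Cr^2\ell .
\end{equation}

\emph{The ninth mode.}
Take $\phi=\frac16\sum_{\xi\in\Xi}\cos(\xi\cdot x)$ and $\mathbf a=0$, and call
the resulting function $U_0$. Let $\vartheta=\log(r^2+h)/(2\ell)$, which is
bounded. Since $\nabla\phi(0)=0$,
\[
 |\nabla U_0|\le C\sqrt h\,V_r,\qquad
 |\nabla\vartheta|\le\frac{C}{\ell\sqrt{r^2+h}},\qquad
 |\Delta\vartheta|\le\frac{CV_r}{\ell}.
\]
These bounds and~\eqref{eq:res} give
$\|\mathcal A(\vartheta U_0)\|\le C/\ell$. On the other hand, $U_0\to1$
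uniformly on $r^{2/3}\le|x|\le r^{1/3}$, so
\[
 \langle\mathcal A(\vartheta U_0),\vartheta U_0\rangle
 =\int U_0^2|\nabla\vartheta|^2+\langle\mathcal AU_0,\vartheta^2U_0\rangle
 \ge\frac c\ell .
\]
The spectrum of $\mathcal A$ outside $(-\frac12,\frac12)$ contributes at most
$2\|\mathcal A(\vartheta U_0)\|^2\le C/\ell^2$ to the left side. As
$\|\vartheta U_0\|\le C$, the operator $\mathcal A$ has an eigenvalue in
$[c/\ell,\frac12)$.

\emph{Counting.}
For $W=E$, the limiting spectrum in Lemma~\ref{lem:limit} consists of $0$
twice, $1$ nine times, and numbers that are at least $3$. So $\mathcal A$ has at
most eleven eigenvalues below $\frac12$. Two of them tend to $-1$, by
Lemma~\ref{lem:nu1}. Eight are $O(r\sqrt\ell)$, by~\eqref{eq:res}. One lies in
$[c/\ell,\frac12)$. This accounts for all eleven. The eight small eigenvalues
are therefore $\nu_2-1,\dots,\nu_9-1$, and all other eigenvalues have modulus at
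least $c/\ell$.

Let $\Pi$ be the spectral projection for the eight small eigenvalues. For
$U\in\mathcal U$ with $\|U\|=1$, put $U'=U-\Pi U$. By~\eqref{eq:res},
\[
 \|U'\|\le Cr\ell^{3/2},\qquad |\langle\mathcal AU',U'\rangle|\le Cr^2\ell^2 .
\]
Thus $\Pi$ maps $\mathcal U$ onto the range of $\Pi$, and~\eqref{eq:square}
gives $\langle\mathcal A\Pi U,\Pi U\rangle\ge-Cr^2\ell^2$. This proves
$\nu_2(V_r)\ge1-Cr^2\ell^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bound for the deficit.}
Choose $\delta_0$ so that Proposition~\ref{prop:first} applies when
$\delta\le\delta_0$. It then gives $\delta\ge Ke^{-\kappa/\bl_1(g)}$, which
proves~\eqref{eq:main}.

Now let $\bl_1(g)\ge t$ with $t$ small. If $\delta\le\delta_0$, the same
proposition gives $\log(1/\delta)\le C/t$, and hence
$\log(K/\delta)\le\kappa/t-c_1t$. Therefore
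$\delta\ge Ke^{-\kappa/t}(1+c_1t)$. If $\delta>\delta_0$, this inequality holds
trivially for small $t$.

\emph{Sharpness.}
Define $r$ by $\log(K/(\sigma r))=\kappa/t-c_3t$, where $c_3$ is a large
constant. Then $\ell\sim\kappa/t$, so Proposition~\ref{prop:family} gives
$\bl_1(g_r)\ge t$ and
\[
 \delta(g_r)\le Ke^{-\kappa/t}e^{c_3t}(1+Cr\ell^2)\le Ke^{-\kappa/t}(1+c_2t).
\]
This completes the proof of~\eqref{eq:asymp}. As $t\to0$, these metrics
violate~\eqref{eq:main} for any larger $K$ or smaller $\kappa$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:stab}]
\emph{The constant.}
Suppose that the theorem held with some $\sigma'>\sigma$ in~\eqref{eq:scale}.
The proof of Proposition~\ref{prop:first} would give~\eqref{eq:main} with
$K\sigma'/\sigma$ in place of $K$, which we have just excluded.

\emph{The exponent.}
On the equilateral torus, fix $\xi\in\Xi$ and let $W_s=E+s\cos(3\xi\cdot x)$
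for small $s>0$. Since $3\xi\notin\Xi-\Xi$, the perturbation is orthogonal to
all products of functions in $\mathcal E$. First-order perturbation theory gives
$\nu_1(W_s)=1+O(s^2)$.

Let $g$ have density $\nu_1(W_s)W_s+b_{r'}$. By Lemma~\ref{lem:limit}, we can
choose $r'\le s$ so small that this density has $\nu_2\ge1-s^2$. Then
$\delta(g)\le Cs^2$. Since $\delta(g)>0$, we also have $\nu_2=1+O(s^2)$.

Let $p$ be any point and let $r\le C\delta(g)$. Choose a function
$0\le\chi\le1$ with $|\nabla\chi|\le C$ which vanishes within distance $1/10$ of
$\{0,p\}$ and equals one beyond distance $1/5$. For
$\varphi=\chi\cos(3\xi\cdot x)$, the integral on the right of~\eqref{eq:stab} is
bounded. The left side equals
\[
 s\int\chi\cos^2(3\xi\cdot x)+O(s^2)\ge cs,
\]
because the integral here is at least $\frac12-\frac{2\pi}{25}$. Hence
$\sqrt\delta$ cannot be replaced by a higher power of $\delta$.
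\end{proof}

\section*{Declarations}
\subsection*{Computational aspects}
The proofs given here involve no machine computation. The decimal values of
$\kappa$ and $K$ are included only for orientation.

\end{document}
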